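\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defni}{Definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{Q*}{Questions}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}

\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}
\newtheorem*{exa}{Examples}

\title{Definable finite-by-abelian subgroups of (weakly) small groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milliet proved that an infinite weakly small group has an infinite abelian subgroup, and an infinite definable finite-by-abelian subgroup if its theory is simple. We show that every infinite weakly small group has an elementary extension with an infinite definable finite-by-abelian subgroup, with no assumption on its theory. One can neither ask for an abelian subgroup nor dispense with the elementary extension. The same conclusion holds for infinite locally finite groups and for pseudofinite groups. We also show that an infinite group has an infinite abelian subgroup as soon as it has countably many $1$-types over each pair of its elements.
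\end{abstract}

\maketitle

Model-theoretic finiteness conditions tend to force commutativity. Starting from the case of minimal groups \cite[Reineke]{Rei}, infinite definable abelian subgroups were found in all infinite groups which are omega-stable \cite[Cherlin]{Che}, superstable \cite[Berline and Lascar]{BL}, small and stable \cite[Wagner]{Wag}, or of finite Cantor rank \cite[Poizat]{Cantor}. Milliet discovered that counting types suffices if one gives up definability: an infinite weakly small group has an infinite abelian subgroup \cite[Theorem 3.6]{Mil}.

Definability can be recovered when the theory provides definable envelopes. In a saturated extension, an abelian subgroup lies in a definable abelian one if the theory is dependent \cite[Shelah]{She}, and in a definable finite-by-abelian one if the theory is $\mathrm{NTP}_2$ \cite[Hempel and Onshuus]{HO}. For a simple theory no extension is needed \cite[Proposition 5.3 and Corollary 5.4]{Mil}. These results rest on chain conditions for uniformly definable subgroups which a small group need not satisfy. Our main result is that counting types is enough here too.

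\begin{defni}
A structure is \emph{small} if its theory has countably many $n$-types over the empty set for each $n$. It is \emph{weakly small} (Belegradek) if the space $S_1(A)$ of $1$-types over $A$ is countable for each of its finite subsets $A$.
\end{defni}

\begin{defni}
A group is \emph{finite-by-abelian} if its derived subgroup is finite. It is \emph{$k$-finite} if any $k$ of its elements generate a finite subgroup.
\end{defni}

\begin{thmi}\label{A}
Every infinite weakly small group has an elementary extension with an infinite definable finite-by-abelian subgroup. In particular, an infinite small $\aleph_0$-saturated group has an infinite definable finite-by-abelian subgroup.
\end{thmi}

The proof uses two other results. The first reaches Milliet's conclusion from a weaker hypothesis. The second is a definable counterpart of the theorems giving infinite abelian subgroups in locally finite groups (Hall, Kulatilaka and Kargapolov, see \cite{KW}) and in pseudofinite groups \cite[Hempel and Palac\'in]{HP}.

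\begin{thmi}\label{B}
Let $G$ be an infinite group such that $S_1(a,b)$ is countable for all $a,b$ in $G$. Then $G$ has an infinite abelian subgroup. This applies whenever the theory of $G$ has countably many $3$-types.
\end{thmi}

\begin{thmi}\label{C}
An infinite group which is locally finite or pseudofinite has an elementary extension with an infinite definable finite-by-abelian subgroup.
\end{thmi}

Both qualifications in the conclusion of Theorem~\ref{A} are necessary, even for small groups.

\begin{exa}
\emph{The subgroup cannot be taken abelian.} For an odd prime $p$, the infinite extra-special groups of exponent $p$ are the models of an $\aleph_0$-categorical theory, and none has an infinite definable abelian subgroup (Felgner and Plotkin, see \cite[Remark 5.5]{Mil}).

\emph{The elementary extension cannot be avoided.} Let $G$ be the direct sum of copies $S_0,S_1,\dots$ of the alternating group $A_5$. An element of $G$ is coded by $59$ disjoint finite subsets of $\mathbf N$, so $G$ is interpretable in the lattice of finite subsets of $\mathbf N$. By the classical quantifier elimination for this lattice, the type of a tuple is determined by the number of atoms, in $\mathbf N\cup\{\infty\}$, in each cell of its Venn diagram. Hence $G$ is small. Let $H$ be an infinite definable subgroup of $G$. Almost every $S_i$ centralises the parameters of $H$, so normalises $H$. For infinitely many of these $i$ the projection of $H$ on $S_i$ is non-trivial, and then $H\geq[H,S_i]=S_i$. So $H'$ is infinite.
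\end{exa}

Here is the plan of the proof of Theorem~\ref{A}. We call a group \emph{poor} if it fails the conclusion. A poor group has finite exponent $n$. In Section~\ref{s3} we find a number $k$, depending only on $n$, such that an infinite poor group has an infinite $k$-generated subgroup. In Section~\ref{s4}, assuming that there are countably many $(k+1)$-types, we use Theorem~\ref{B} to get infinitely many such subgroups commuting with one another, and we derive from them $2^{\aleph_0}$ types in $k+1$ variables. Weak smallness only counts types in one variable, so in Section~\ref{s5} we code the $(k+1)$-tuples of a suitable definable subgroup by single elements of the group. Theorems~\ref{A} and~\ref{C} depend on the classification of finite simple groups, through Facts~\ref{RBP} and~\ref{Wilson}.

A reduct of a weakly small structure is weakly small, so \emph{we work in the pure language of groups}. Definable means definable with parameters. Definable subgroups of a weakly small group, and its quotients by finite normal subgroups, are again weakly small. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. For a subset $X$ of the ambient group, $C(X)$ is its centraliser, $CC(X)$ stands for $C(C(X))$, and $X^m$ is the set of products of $m$ elements of $X$.

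\section{Groups with few types}\label{s1}

The three lemmas below are variants of tools from \cite{Mil}: the behaviour of the Cantor rank under maps with bounded fibres, the weakly small chain condition, and a symmetry argument due to Poizat \cite{dminimal}. We prove them because we must keep track of the parameters. We write $S_X(A)$ for the space of types over $A$ in an $A$-definable set $X$.

\begin{lem}\label{fibres}
Let $f\colon X\to Y$ be an $A$-definable map whose fibres have at most $m$ elements. The induced map $S_X(A)\to S_Y(A)$ has fibres of size at most $m$, and does not lower the Cantor--Bendixson rank of a point.
\end{lem}

\begin{proof}
In a monster model, if $y$ realises $q$, every type sent to $q$ is realised in $f^{-1}(y)$. This bounds the fibres. A continuous map with finite fibres between Hausdorff spaces sends limit points of a set to limit points of its image. By induction, it sends each Cantor--Bendixson derivative into the corresponding one.
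\end{proof}

\begin{lem}\label{chain}
Let $A$ be a finite subset of a group, with $S_1(A)$ countable. Every non-empty family $\mathfrak K$ of finitely generated subgroups of $\langle A\rangle$ has a member $K$ such that $C(K_1)=C(K)$ for all $K_1\leq K$ in $\mathfrak K$.
\end{lem}

\begin{proof}
Suppose that $H_0\geq H_1\geq\cdots$ are $A$-definable subgroups and that for each $i$ there is $h_i$ in $\langle A\rangle\cap(H_i\setminus H_{i+1})$. The cosets $h_0^{e_0}\cdots h_i^{e_i}H_{i+1}$ with $e_j\in\{0,1\}$ then form a binary tree of $A$-definable sets, giving $2^{\aleph_0}$ types. So the traces on $\langle A\rangle$ of the $A$-definable subgroups satisfy the minimal condition.

Choose $K$ in $\mathfrak K$ with $CC(K)\cap\langle A\rangle$ minimal. If $K_1\leq K$ is in $\mathfrak K$, then $CC(K_1)$ has the same trace as $CC(K)$, so it contains $K$. This means that $C(K_1)\leq C(K)$.
\end{proof}

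\begin{lem}\label{sym}
Let $A$ be a finite subset of a group, with $S_1(A)$ countable. Put $K=\langle A\rangle$ and $L=CC(K)$. There is a subgroup $K^0$ of finite index in $K$ such that any two elements of $K^0$ with finite centralisers in $L$ are conjugate in $L$.
\end{lem}

\begin{proof}
The countable compact space $S_L(A)$ has a finite non-empty set $P$ of points of maximal rank. The group $K$ permutes $P$ by left translation. Let $K^0$ be the kernel of this action, and let $c,d$ in $K^0$ have finite centralisers in $L$.

Take $x$ realising a type in $P$ in an elementary extension. By Lemma~\ref{fibres}, the types of $d^x$ and $c^{x^{-1}}$ are in $P$. So $c\,d^x$ has the same type over $A$ as $d^x$, and is therefore $L$-conjugate to $d$. Likewise $d\,c^{x^{-1}}$ is $L$-conjugate to $c$. But $(d\,c^{x^{-1}})^x=d^xc$ is conjugate to $c\,d^x$. Hence $c$ and $d$ are $L$-conjugate in the extension, and so in $L$.
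\end{proof}

\begin{fact}[Shunkov \cite{Shu}]\label{Shunkov}
A periodic group containing an involution with finite centraliser is locally finite.
\end{fact}

\begin{fact}[Strunkov \cite{Str}, see also \cite{Shu2}]\label{Strunkov}
An infinite $2$-finite group has an infinite abelian subgroup.
\end{fact}

Theorem~\ref{B} is the case $X=\emptyset$ of the next statement.

\begin{thm}\label{two}
Let $G$ be a group such that $S_1(a,b)$ is countable for all $a,b$ in $G$. For every subset $X$ of $G$, if $C(X)$ is infinite, then it has an infinite abelian subgroup.
\end{thm}

\begin{proof}
Let $H=C(X)$ be a counter-example; it is periodic. As long as $H$ has a non-central element $h$ with $C_H(h)$ infinite, add $h$ to $X$. The added elements are distinct and commute, so this process stops. We may thus assume that $C_H(h)$ is finite for every $h$ in $H$ outside the finite group $Z=Z(H)$. The non-trivial elements of $H/Z$ then have finite centralisers too.

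By Fact~\ref{Strunkov}, $H$ has an infinite subgroup $K=\langle a,b\rangle$. By Fact~\ref{Shunkov}, $H/Z$ has no involution. Although $H$ may not be definable over $a,b$, the group $L=CC(K)$ is, and $L\leq H$ because $X\subseteq C(K)$. Take $K^0$ from Lemma~\ref{sym} and $c$ in $K^0\setminus Z$. There is $t$ in $L$ with $c^t=c^{-1}$. As $t$ has odd order modulo $Z$, we get $c^2\in Z$, hence $c\in Z$, a contradiction.
\end{proof}

\section{General facts about poor groups}\label{s2}

\begin{defn}
A group is \emph{poor} if none of its elementary extensions has an infinite definable finite-by-abelian subgroup.
\end{defn}

By compactness, $G$ is poor if and only if, for every formula $\varphi(x,\bar y)$ and every $m$, there is a finite bound on the orders of the subgroups $\varphi(G,\bar b)$ whose derived subgroup has at most $m$ elements. So being poor depends only on the theory, and can be tested in any $\aleph_0$-saturated model. It passes to definable subgroups and to quotients by finite normal subgroups. We use these remarks without further mention.

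\begin{lem}\label{comm}
In a poor group, the members of a uniformly definable family of sets of pairwise commuting elements have bounded finite size. A poor group has finite exponent.
\end{lem}

\begin{proof}
If the elements of $X$ commute, $CC(X)$ is an abelian subgroup containing $X$, defined uniformly from $X$. For the exponent, note that $\langle x\rangle\leq CC(x)$.
\end{proof}

\begin{lem}\label{sol}
A poor group has a largest solvable normal subgroup, and this subgroup is finite.
\end{lem}

\begin{proof}
Let $G$ be poor, and let $Y$ be the union of its abelian normal subgroups. We first show that $Y$ is finite. Let $Y_j$ be the union of the abelian normal subgroups of order at most $j$; it is definable. For $x$ in $Y$, the abelian groups $CC(x^G)$ have bounded order, so $Y=Y_j$ for large $j$.

If $Y$ is infinite, take $j$ minimal with $Y_j$ infinite. Then $W=\langle Y_{j-1}\rangle$ is a finite normal subgroup. Two distinct abelian normal subgroups $U,V$ of order at most $j$ satisfy $|U\cap V|<j$, whence $[U,V]\leq U\cap V\leq W$. So the image of $Y_j$ in $G/W$ is an infinite definable set of commuting elements, against Lemma~\ref{comm}.

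Hence the abelian normal subgroups of $G$ generate a finite group $A_1$, and those of $G/A_1$ generate a finite group $A_2/A_1$. Every metabelian normal subgroup of $G$ lies in $A_2$. Let $N$ be a solvable normal subgroup. If $C_N(A_2)$ were not abelian, some term of its derived series would be metabelian and not abelian. This term would both lie in $A_2$ and centralise $A_2$, which is absurd. So $C_N(A_2)\leq A_1$, and $|N|\leq|A_1|\cdot|\mathrm{Aut}(A_2)|$. A solvable normal subgroup of maximal order contains all the others.
\end{proof}

\section{Local finiteness in poor groups}\label{s3}

No counting of types occurs in this section. We begin with $p$-groups. The arguments in the next lemma are standard in the theory of locally finite groups (compare \cite{KW}).

\begin{lem}\label{pcent}
Let $D$ be a $2$-finite $p$-group of finite exponent, and $F$ a subgroup such that $\langle F,d\rangle$ is finite for all $d$ in $D$. If $C_D(F)$ is finite, so is $D$.
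\end{lem}

\begin{proof}
Let $p^e$ be the exponent, and $E$ a finite subgroup containing $F$. Take a maximal abelian normal subgroup $A$ of $E$, and put $V=\{v\in A:v^p=1\}$. Let $\pi$ be a linear projection of $V$ onto $C_V(F)$. The kernel of $v\mapsto(\pi(v^f))_{f\in F}$ is $F$-invariant and has no non-trivial fixed point, so it is trivial. Thus $|A|\leq|V|^e\leq|C_D(F)|^{e|F|}$. Since $C_E(A)=A$, the order of $E$ is bounded independently of $E$.

Suppose that $F$ lies in two distinct maximal finite subgroups $M_1,M_2$, and choose them with $I=M_1\cap M_2$ of maximal order. Pick $a_i$ in $N_{M_i}(I)\setminus I$. The group $I\langle a_1,a_2\rangle$ is finite. A maximal finite subgroup containing it meets each $M_i$ in more than $I$, so it equals both, a contradiction. Hence $F$ lies in a unique maximal finite subgroup. That subgroup contains every $\langle F,d\rangle$, so it is $D$.
\end{proof}

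The second half of the next proof is the usual way to break a law in a permutation group, as in \cite[Macpherson]{Mac} and \cite[Ab\'ert]{Abe}. We apply it to the action by conjugation.

\begin{prop}\label{pnormal}
Let $G$ be a poor group of exponent dividing $n$. Every $(n+1)$-finite normal $p$-subgroup $P$ of $G$ is finite.
\end{prop}

\begin{proof}
For a subset $F$ of $P$ with at most $n$ elements, let $D(F)$ be the set of elements of $P$ having finitely many conjugates under $C_G(F)$. It is a subgroup containing $F$, and $D(F^g)=D(F)^g$. By Dietzmann's lemma \cite[14.5.7]{Rob}, a finite conjugacy class of periodic elements generates a finite group. So each element of $D(F)\cap C_G(F)$ lies in a finite normal $p$-subgroup of the poor group $C_G(F)$. By Lemma~\ref{sol}, $D(F)\cap C_G(F)$ is finite. By Lemma~\ref{pcent}, $D(F)$ is finite.

Suppose that $P$ is infinite. For $i\leq n$ we construct $x_i$ in $P$ and $g_i$ in $G$ such that
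$$x_i\notin D(x_0,\dots,x_{i-1})\qquad\text{and}\qquad x_j^{g_i}=x_{j+1}\quad\text{for all }j<i.$$
Take $x_0$ outside $D(\emptyset)$, and $g_0=1$. Given $x_i$ and $g_i$ with $i<n$, the element $y=x_i^{g_i}$ is outside $D(x_1,\dots,x_i)$. Its orbit under $C_G(x_1,\dots,x_i)$ is therefore infinite, so there is $c$ in this centraliser with $y^c\notin D(x_0,\dots,x_i)$. Put $x_{i+1}=y^c$ and $g_{i+1}=g_ic$.

In the end $x_n$ is the conjugate of $x_0$ by $g_n^n=1$. So $x_n=x_0$ belongs to $D(x_0,\dots,x_{n-1})$, a contradiction.
\end{proof}

To go beyond $p$-groups we use the following two theorems.

\begin{fact}[The restricted Burnside problem, Hall--Higman \cite{HH} and Zelmanov \cite{Zel}]\label{RBP}
For all $j$ and $n$, the finite $j$-generated groups of exponent dividing $n$ have bounded order.
\end{fact}

\begin{fact}[Wilson {\cite[Theorem 1]{Wil}}]\label{Wilson}
A periodic profinite group has a finite series of closed characteristic subgroups, each factor of which is a pro-$p$ group for some prime $p$ or a Cartesian power of a finite simple group.
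\end{fact}

Let $s\geq1$, and let $\delta_1,\dots,\delta_q$ list the words $y_i^{-1}y_j$ for $0\leq i<j\leq s$. Put
$$\lambda_s=[u,\delta_1^{t_1},\dots,\delta_q^{t_q}],$$
a word in the variables $u,y_0,\dots,y_s,t_1,\dots,t_q$. By the pigeonhole principle, $\lambda_s$ is a law of every group of order at most $s$. Laws of this shape are classical in the study of varieties generated by finite groups \cite[Chapter 5]{HN}.

\begin{cor}\label{series}
A locally finite group of finite exponent has a finite series of characteristic subgroups, each factor of which is a $p$-group for some $p$ or satisfies $\lambda_s$ for some $s$.
\end{cor}

\begin{proof}
Let $n$ be the exponent. Apply Fact~\ref{Wilson} to the Cartesian product of all finite groups of exponent dividing $n$, taken up to isomorphism. It shows that these groups lie in a single product of finitely many varieties, each defined by a law $x^{p^e}$ or $\lambda_s$. The given group lies locally in this product variety, hence belongs to it. The successive verbal subgroups form the required series.
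\end{proof}

We call a group \emph{semisimple} if it has no non-trivial abelian normal subgroup. Normal subgroups of such a group have trivial centre.

\begin{lem}\label{goldie}
Let $N$ be a semisimple group satisfying $\lambda_s$. If $N$ contains no direct product of more than $r$ non-trivial normal subgroups, then $|N|\leq s^r$.
\end{lem}

\begin{proof}
Take such a product $U_1\times\cdots\times U_m$ with $m$ maximal. Its centraliser meets it trivially, so is trivial. It remains to see that each $C(U_i)$ has index at most $s$.

Let $U\leq U_i$ be a non-trivial normal subgroup of $N$. The normal subgroup $C(U)\cap U_i$ meets $U$ trivially, so it is trivial by maximality of $m$. As it contains $[C(U),U_i]$, we get $C(U)=C(U_i)$. If $y_0,\dots,y_s$ were distinct modulo $C(U_i)$, no $\delta_j$ would centralise the normal closure of a non-trivial element of $U_i$. Starting from any $u\neq1$ in $U_i$, we could then choose $t_1,\dots,t_q$ in turn so that $\lambda_s\neq1$.
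\end{proof}

\begin{thm}\label{lf}
Every locally finite normal subgroup of a poor group is finite.
\end{thm}

\begin{proof}
Let $R$ be a locally finite normal subgroup of a poor group $G$. We go up the series of Corollary~\ref{series}, factoring out each term once it is known to be finite. By Proposition~\ref{pnormal}, we need only treat the case where $R$ satisfies some $\lambda_s$. By Lemma~\ref{sol}, we may assume that $G$ has no non-trivial solvable normal subgroup. Then every $N\leq R$ normal in $G$ is semisimple. Indeed, for each $p$, its largest normal $p$-subgroup $O_p(N)$ is normal in $G$, so is finite by Proposition~\ref{pnormal}, so is trivial.

Let $x$ be in $R$. Put $X=\{1\}\cup x^G\cup(x^{-1})^G$ and $N=\langle X\rangle$, and suppose that $N$ contains a direct product $U_1\times\cdots\times U_r$ of non-trivial normal subgroups. As $U_i$ is not central in $N$, the commutator of some element of $U_i$ with some element of $X$ is a non-trivial element $u_i$ of $U_i\cap X^2$. An element of $N$ commuting with $u=u_1\cdots u_r$ commutes with each $u_i$. Therefore the set
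$$\{y\in X^2\cap C(u):\ y\text{ centralises }X^2\cap C(u)\}$$
contains $u_1,\dots,u_r$. Its elements commute, and it is defined uniformly from $x$ and $u$. Lemma~\ref{comm} bounds $r$ independently of $x$, and Lemma~\ref{goldie} then bounds $|N|$.

So the conjugacy classes of $R$ have bounded size. By Neumann's theorem \cite[14.5.11]{Rob}, this implies that $R'$ is finite. Finally $C_R(R')$ is nilpotent and normal in $G$, hence trivial, and $R$ embeds in $\mathrm{Aut}(R')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A poor locally finite group is finite by Theorem~\ref{lf}. A poor pseudofinite group has finite exponent, so it is locally finite by Fact~\ref{RBP}.
\end{proof}

Every group has a largest locally finite normal subgroup, its \emph{locally finite radical}, and the quotient has trivial radical. By Theorem~\ref{lf}, this quotient is infinite and poor whenever the group is.

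We need a version of Theorem~\ref{lf} for $k$-finite groups. We obtain it from an ultraproduct, after expressing the law $\lambda_s$ for a normal closure in a first order way.

\begin{lem}\label{fo}
Let $N$ be a semisimple group generated by a set $X$ which contains $1$ and is closed under inversion and conjugation. The following are equivalent.
\begin{enumerate}
\item $N$ satisfies $\lambda_s$.
\item The word $\lambda_s$ vanishes when all its variables range over $X^{4s}$; and for $u,v$ in $X^{4s}$, if $[u,v^t]=1$ for all $t$ in $X^s$, then $[u,v^t]=1$ for all $t$ in $X^{s+1}$.
\item In each finitely generated subgroup of $N$, the normal subgroups of index at most $s$ have trivial intersection.
\end{enumerate}
They imply that $N$ is locally finite.
\end{lem}

\begin{proof}
Every finite subset of $N$ lies in a group $E=\langle X_0\rangle$, where $X_0$ is a finite symmetric subset of $X$ containing $1$. Assume (3). A quotient of $E$ of order at most $s$ satisfies $\lambda_s$ and is covered by the image of $X_0^s$. This gives (1) and (2). As $E$ has finitely many subgroups of index at most $s$, it is finite.

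Assume (2). For $u,v$ in $X^{4s}$, write $u\perp v$ if $[u,v^t]=1$ for all $t$ in $X^s$. Then $u\perp v$ implies $u\perp v^x$ for every $x$ in $X$. By induction,
\begin{equation}\label{perp}
u\perp v\quad\text{implies that $v$ centralises }\langle u^N\rangle.\tag{$*$}
\end{equation}
Let $E=\langle X_0\rangle$ be as above, and $w\neq1$ in $E$. Among the non-trivial normal subgroups $U$ of $N$ contained in $\langle w^N\rangle$, choose one for which the image of $X_0^s$ in $N/C(U)$ is smallest.

Suppose that $y_0,\dots,y_s$ in $X_0^s$ are distinct modulo $C(U)$. By the choice of $U$, no $\delta_j$ centralises a non-trivial normal subgroup of $N$ contained in $U$. As $U$ is not central, there is $u_0\neq1$ in $U\cap X^2$. Given $u_{j-1}\neq1$ in $U\cap X^{4s}$, property \eqref{perp} yields $t_j$ in $X^s$ such that $u_j=[u_{j-1},\delta_j^{t_j}]\neq1$. This element lies in $U\cap X^{4s}$, being the product of a conjugate of $\delta_j^{-1}$ and a conjugate of $\delta_j$. In the end $u_q\neq1$ contradicts (2).

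So the image of $X_0^s$ has at most $s$ elements. Two consecutive sets among $\{1\},X_0,\dots,X_0^s$ then have the same image, which is the whole image of $E$. Thus $C_E(U)$ has index at most $s$ in $E$. It does not contain $w$, for otherwise $U$ would be abelian. This proves (3).

Finally, (1) is condition (2) for the generating set $N$, so it implies (3) too.
\end{proof}

\begin{prop}\label{kfin}
For every $n$ there is a number $k(n)\geq2$ such that every $k(n)$-finite poor group of exponent dividing $n$ is finite.
\end{prop}

\begin{proof}
Otherwise, for each $k\geq n+2$ there is an infinite $k$-finite poor group $G_k$ of exponent dividing $n$. We may assume that its locally finite radical is trivial. Let $G$ be a non-principal ultraproduct of the $G_k$. By Fact~\ref{RBP}, the $j$-generated subgroups of the $G_k$ with $k\geq j$ have bounded order, so $G$ is locally finite.

Suppose that some $x\neq1$ lies in a normal $p$-subgroup of $G$. Given the bound on $2$-generated subgroups, the property ``$\langle x,x^g\rangle$ is a $p$-group for all $g$'' is first order. So in some $G_k$ the set $P$ of elements with this property is non-trivial. The Baer--Suzuki theorem \cite[Theorem 3.8.2]{Gor} says that in a finite group the elements with this property form $O_p$. Applied to the groups $\langle y,z,g\rangle$ with $y,z$ in $P$ and $g$ in $G_k$, it shows that $P$ is a subgroup. This normal $p$-subgroup is finite by Proposition~\ref{pnormal}, although the radical of $G_k$ is trivial.

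Hence $G$ has no non-trivial normal $p$-subgroup for any $p$, and its normal subgroups are semisimple. By Corollary~\ref{series}, some $x\neq1$ has a normal closure satisfying some $\lambda_s$. Condition (2) of Lemma~\ref{fo} for $X=\{1\}\cup x^G\cup(x^{-1})^G$ is a first order property of $x$. So it holds of a non-trivial element of some $G_k$. Let $N$ be the normal closure of that element. The locally finite radical of $N$ is normal in $G_k$, hence trivial; in particular $N$ is semisimple. But then $N$ is locally finite by Lemma~\ref{fo}, a contradiction.
\end{proof}

\begin{rmq}
In a recent preprint, Ren and Yue \cite[Theorem 1.6]{RY} show that $k$-finite groups of exponent $n$ are locally finite when $k$ is large in terms of $n$. With that result, Proposition~\ref{kfin} follows directly from Theorem~\ref{lf}. We do not rely on it.
\end{rmq}

\section{Commuting subgroups of small groups}\label{s4}

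\begin{prop}\label{prod}
Let $G$ be a group of finite exponent with infinite $k$-generated subgroups $K_0,K_1,\dots$ such that $[K_i,K_j]=1$ for $i\neq j$. Then the theory of $G$ has uncountably many $(k+1)$-types.
\end{prop}

\begin{proof}
Suppose not. We may take $G$ to be $\aleph_1$-saturated. Then $S_1(\bar a)$ is countable for every $k$-tuple $\bar a$ of $G$. We shall construct an $\bar a$ for which this fails.

\textit{(1) A diagonal tuple.}

Let $F$ be the free group of rank $k$, and $\alpha_i\colon F\to K_i$ the surjection given by a generating tuple $\bar a_i$. Generating an infinite group is a type-definable condition: for each $m$, the words of length at most $m$ take more than $m$ values. By Ramsey's theorem and compactness, we may assume that the $\bar a_i$ are indiscernible. The $\alpha_i$ then have the same kernel.

The coordinatewise product $\bar a_0\cdots\bar a_r$ acts by conjugation on $K_i$ as $\bar a_i$ does, for each $i\leq r$. By saturation, some $k$-tuple $\bar a$ does so for all $i$. Let $\alpha\colon F\to G$ be the corresponding homomorphism. For all $w$ and $i$, the elements $\alpha(w)$ and $\alpha_i(w)$ induce the same automorphism of $K_i$.

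\textit{(2) A simple quotient.}

By Fact~\ref{RBP}, $K_0$ has a smallest subgroup of finite index. This subgroup is infinite, finitely generated, and has no non-trivial finite quotient. Its quotient by a maximal normal subgroup is an infinite finitely generated simple group $\Sigma$. We thus have a subgroup $T_0$ of finite index in $F$, and a surjection $\rho\colon T_0\to\Sigma$ which factors through each $\alpha_i$.

Apply Lemma~\ref{chain} to the groups $\alpha(T)$, where $T\leq T_0$ is finitely generated and $\rho(T)=\Sigma$. We get such a $T$ with
\begin{equation}\label{min}
C(\alpha(Q))=C(\alpha(T))\quad\text{for every }Q\leq T\text{ such that }\rho(Q)=\Sigma.\tag{$**$}
\end{equation}
Here $Q$ need not be finitely generated, since it has a finitely generated subgroup mapping onto $\Sigma$.

\textit{(3) The formulae.}

Choose $g_0,g_1,\dots$ in $T$ with distinct non-trivial images in $\Sigma$. For a finite subset $I$ of $\mathbf N$, put $x_I=\prod_{i\in I}\alpha_i(g_i)$. Let $\theta_j(x)$ say:
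\begin{quote}
there is a $k$-tuple $\bar b$ such that $C(\bar b)$ is normalised by $x$ and by $\alpha(T)$, contains $x\,\alpha(g_j)^{-1}$, and does not contain $\alpha(T)$.
\end{quote}
As $T$ is finitely generated, $\theta_j$ is a formula over $\bar a$. We claim that $\theta_j(x_I)$ holds if and only if $j\in I$. This gives $2^{\aleph_0}$ types over $\bar a$, and will end the proof.

\textit{(4) If $j\in I$, then $\theta_j(x_I)$ holds.}

Take $\bar b=\bar a_j$. Both $x_I$ and $\alpha(T)$ normalise $K_j$, and the elements $x_I$ and $\alpha(g_j)$ act on $K_j$ in the same way. The group $\alpha(T)$ acts on $K_j$ as $\alpha_j(T)$ does. The latter maps onto $\Sigma$, so it is not abelian, and the action is non-trivial.

\textit{(5) If $j\notin I$, then $\theta_j(x_I)$ fails.}

Suppose that $\bar b$ is a witness. Put $E=\langle\alpha(T),x_I\rangle$ and $N=E\cap C(\bar b)$. Then $N$ is normal in $E$ and $x_I\in N\alpha(g_j)$, so $\alpha$ induces a surjection from $T$ onto $E/N$. Let $Q$ be its kernel. The tuple $\bar b$ centralises $\alpha(Q)$ but not $\alpha(T)$. By \eqref{min}, $\rho(Q)$ is a proper normal subgroup of $\Sigma$, so it is trivial. Hence there is a surjection $\psi\colon E\to\Sigma$ with
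$$\psi(\alpha(w))=\rho(w)\quad\text{for all }w\in T,\qquad\text{and}\qquad\psi(x_I)=\rho(g_j).$$
The group $E$ normalises every $K_i$. Consider its normal subgroups
$$M=E\cap\prod_{i\in I}K_i\qquad\text{and}\qquad M_i=C_E(K_i)\quad(i\in I).$$
The first contains $x_I$, and $M_i$ contains $x_I\,\alpha(g_i)^{-1}$. These elements have non-trivial images $\rho(g_j)$ and $\rho(g_j)\rho(g_i)^{-1}$, so $M$ and all the $M_i$ map onto $\Sigma$. If two normal subgroups of $E$ map onto the perfect group $\Sigma$, so does their commutator, hence their intersection. Therefore $M\cap\bigcap_{i\in I}M_i$ maps onto $\Sigma$. But this group is central in $\prod_{i\in I}K_i$, hence abelian, a contradiction.
\end{proof}

The next statement already gives Theorem~\ref{A} for small groups.

\begin{thm}\label{small}
A poor group of exponent dividing $n$ whose theory has countably many $(k(n)+1)$-types is finite.
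\end{thm}

\begin{proof}
Let $G$ be an infinite such group, which we may take $\aleph_1$-saturated, and put $k=k(n)$. We construct pairwise commuting infinite $k$-generated subgroups $K_0,K_1,\dots$ such that each $L_i=C(K_0\cup\dots\cup K_{i-1})$ is infinite. This contradicts Proposition~\ref{prod}.

We have $L_0=G$. Suppose that $L_i$ is infinite. Since $k\geq2$, Theorem~\ref{two} gives a countably infinite abelian subgroup $B$ of $L_i$. For every finite subset $B_0$ of $B$, the group $C_{L_i}(B_0)$ is infinite and definable. It is poor, so it has an infinite $k$-generated subgroup by Proposition~\ref{kfin}. By saturation, $C_{L_i}(B)$ has an infinite $k$-generated subgroup $K_i$. Then $L_{i+1}$ contains $B$, so it is infinite.
\end{proof}

\section{Weakly small groups}\label{s5}

\begin{prop}\label{disj}
An infinite poor weakly small group $G$ has an infinite definable subgroup $H$ and an element $g$ such that $H\cap H^g$ is finite.
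\end{prop}

\begin{proof}
Let $G$ be a counter-example. Its quotient by a finite normal subgroup is another one. By Theorem~\ref{lf}, we may assume that its locally finite radical is trivial.

\textit{(1) Finitely many conjugates of an infinite definable subgroup $H$ have infinite intersection.}

Given $g_1,\dots,g_m$, put $H_0=H$ and $H_i=H_{i-1}\cap H_{i-1}^{g_i}$. These groups are infinite by assumption, and $H_m\leq H\cap H^{g_1}\cap\dots\cap H^{g_m}$.

\textit{(2) If $K=\langle c^{g_1},\dots,c^{g_m}\rangle$, then $C(c)\cap CC(K)$ is finite.}

Call this group $H$. Then $H\cap H^{g_1}\cap\dots\cap H^{g_m}$ lies in $CC(K)\cap C(K)$, which is definable and abelian, hence finite. By (1), $H$ is finite.

\textit{(3) The group $G$ has no involution.}

The normal closure of an involution $c$ is not locally finite. So $c$ and finitely many of its conjugates generate an infinite group $K$. By (2), $c$ has finite centraliser in the periodic group $CC(K)$. By Fact~\ref{Shunkov}, this group is locally finite, yet it contains $K$.

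\textit{(4) Some non-trivial element is conjugate to its inverse.}

The group $G$ has an infinite finitely generated subgroup. By Lemma~\ref{chain}, it has one, say $K$, such that $C(K_1)=C(K)$ for every infinite finitely generated $K_1\leq K$. Put $L=CC(K)$, and take $K^0$ from Lemma~\ref{sym}. Being infinite and finitely generated, $K^0$ has an element $c$ outside the locally finite radical of $K$. Finitely many $K$-conjugates of $c$ generate an infinite group $K_1$, and $CC(K_1)=L$. By (2), $C_L(c)$ is finite. By Lemma~\ref{sym}, $c^t=c^{-1}$ for some $t$.

By (3), both $t$ and $c$ have odd order. This forces $c=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $G$ is an infinite poor weakly small group, and let $n$ be its exponent. Its infinite definable subgroups are poor and weakly small too. Proposition~\ref{disj} thus provides infinite definable subgroups $G=H_0\geq H_1\geq\cdots$ and elements $g_j$ of $H_j$ such that $H_{j+1}\cap H_{j+1}^{g_j}$ is finite. The order of this intersection bounds the fibres of the definable map
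$$H_{j+1}\times H_{j+1}\longrightarrow H_j,\qquad (x,y)\longmapsto x\,y^{g_j}.$$
Choose $j$ with $2^j\geq k(n)+1$. Composing these maps, we get a map with bounded fibres from the set of $2^j$-tuples of $H_j$ to $G$, definable over a finite subset $A$ of $G$. As $S_1(A)$ is countable, Lemma~\ref{fibres} shows that there are countably many $2^j$-types over $A$ in $H_j$. So the theory of the pure group $H_j$ has countably many $(k(n)+1)$-types. By Theorem~\ref{small}, $H_j$ is finite, a contradiction.
\end{proof}

We leave two refinements open.

\begin{Q*}
In Theorem~\ref{A}, can the definable subgroup be chosen to have infinite intersection with the original group? In Theorem~\ref{B}, is it enough that $S_1(a)$ be countable for every single element $a$?
\end{Q*}

\end{document}
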